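# A short proof of the generation theorem for weighted composition semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruse proved that locally bounded weighted composition semigroups with jointly continuous symbols are strongly continuous in the mixed topology, and that their generators are the maximal operators $Gf'+gf$. On the disc he also proved the converse. We give short direct proofs under weaker hypotheses. The converse follows by applying the identity theorem to Cauchy kernels along one trajectory. This needs no norm estimate and works on multiply connected domains.

## 1. The theorem

Let $\Omega$ be a Hausdorff space, $\mathbb K\in\{\mathbb R,\mathbb C\}$, and $X$ a linear space of continuous functions $\Omega\to\mathbb K$. The compact-open topology $\tau$ is given by the seminorms $p_K(f)=\sup_K|f|$, with $K$ compact.

A normed $X$ is a *Saks space* if $\tau$ is coarser than the norm topology and the norm is a supremum of $\tau$-continuous seminorms. Closed balls are then $\tau$-closed in $X$. The *mixed topology* $\gamma$ is the finest linear topology between $\tau$ and the norm topology that agrees with $\tau$ on norm-bounded sets. It is locally convex [W]. A Saks space is *sequentially complete* if $(X,\gamma)$ is.

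A *co-semiflow* consists of continuous maps $\varphi_t:\Omega\to\Omega$ and $m_t:\Omega\to\mathbb K$, $t\ge0$, with
$$\varphi_0=\mathrm{id},\quad m_0=1,\quad \varphi_{t+s}=\varphi_t\circ\varphi_s,\quad m_{t+s}=m_t\cdot(m_s\circ\varphi_t).$$
If the operators $T_tf=m_t\cdot(f\circ\varphi_t)$ preserve $X$, they form a *weighted composition semigroup*.

A semigroup $T$ of linear maps is *strongly continuous* for a topology if every operator $T_t$ and every orbit $t\mapsto T_tf$ is continuous. Its *generator* is $Af=\lim_{h\downarrow0}(T_hf-f)/h$, defined where the limit exists in that topology. We call $T$

- *locally bounded* if $\sup_{t\le b}\|T_t\|<\infty$ for all $b$;
- *locally equicontinuous* if $(T_t)_{t\le b}$ is equicontinuous for all $b$;
- *quasi-equicontinuous* if $(e^{-\alpha t}T_t)_{t\ge0}$ is equicontinuous for some $\alpha$;
- *quasi-equitight* if there is $\alpha$ such that, for every compact $K$ and $\varepsilon>0$, some compact $L$ and constant $C$ satisfy $p_K(e^{-\alpha t}T_tf)\le Cp_L(f)+\varepsilon\|f\|$ for all $t$ and $f$.

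**Theorem.** *In (A) and (B), let $T$ be a locally bounded weighted composition semigroup on a Saks space $X$, with $m$ and $\varphi$ jointly continuous on $[0,\infty)\times\Omega$.*

**(A)** *$T$ is $\gamma$-strongly continuous, locally $\tau$-equicontinuous, quasi-$\gamma$-equicontinuous and quasi-equitight.*

**(B)** *Let $A$ be the $\gamma$-generator and $f,v\in X$. Then $f\in D(A)$ and $Af=v$ if and only if $(T_hf-f)/h\to v$ pointwise. If $\Omega\subset\mathbb K$ is open, the functions in $X$ are $\mathbb K$-differentiable, and the right derivatives $G=\partial_t\varphi_t|_{t=0}$ and $g=\partial_tm_t|_{t=0}$ exist, then*
$$D(A)=\{f\in X: Gf'+gf\in X\},\qquad Af=Gf'+gf. \tag{1}$$

**(C)** *Let $\Omega\subset\mathbb C$ be a bounded domain that is the interior of its closure. Let $X\subset\mathcal H(\Omega)$ carry a sequentially complete locally convex topology finer than $\tau$. Suppose that $X$ contains $1$, $\mathrm{id}$ and the Cauchy kernels*
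$$k_w(z)=\frac1{w-z},\qquad w\in\mathbb C\setminus\overline\Omega.$$
*Let $T$ be any strongly continuous semigroup on $X$ whose generator satisfies $Af=Gf'+gf$ on $D(A)$, where $G,g\in\mathcal H(\Omega)$. Then $T$ is the weighted composition semigroup of a jointly continuous holomorphic co-semiflow with*
$$\partial_t\varphi_t=G\circ\varphi_t,\qquad m_t=\exp\int_0^tg\circ\varphi_s\,ds, \tag{2}$$
*and (1) holds.*

### Previous results and what is new

These statements are the central results of Kruse [K], who proves them under stronger hypotheses. They answer a question of Gallardo-Gutiérrez and Yakubovich [GY].

**Part (A)** contains [K, Theorem 4.11]. There, quasi-$\gamma$-equicontinuity requires $X$ to be sequentially complete and C-sequential. Quasi-equitightness also requires $\gamma$ to equal the submixed topology. The proof passes through bi-continuous semigroups and theorems of Kraaij [Kr] and Kruse–Schwenninger [KS]. We replace that chain by one inequality and drop all three hypotheses. For continuity of orbits and local $\tau$-equicontinuity we keep the argument of Farkas–Kreidler [FK].

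**Part (B)** contains [K, Proposition 5.4 and Theorem 5.11], which assume sequential completeness. We use the integral identity of Dorroh–Neuberger [DN] and [FK]. Since balls are $\tau$-closed, we need neither completeness nor integration in $(X,\gamma)$.

**Part (C)** is the main simplification. It contains [K, Theorem 6.1], where $\Omega=\mathbb D$, the topology is $\gamma$, and $\mathcal H(\overline{\mathbb D})$ embeds continuously in $(X,\|\cdot\|)$. It also contains the Banach space theorems of [GY] (for $g=0$) and of Gallardo-Gutiérrez, Siskakis and Yakubovich [GSY, Theorem 3.1].

Kruse adapts the proof in [GSY]. That proof builds a local holomorphic flow, continues it meromorphically, and removes its poles using the powers $z^n$. It then bounds the flow using $\limsup\|z^n\|^{1/n}\le1$, and invokes an extension theorem to pass from small times to all times. Here the single identity (8) replaces these steps. Only existence and uniqueness for $x'=G(x)$ are needed.

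We take the method of characteristics from [GY, AC, B] and the quotient $T_t\mathrm{id}/T_t1$ from [GSY]. Moving backwards along an escaping trajectory is an idea of Arendt–Chalendar [AC, Section 4], who treat $g=0$ under different hypotheses.

Sections 2–4 prove the Theorem. Section 5, which is not needed for it, recovers the accompanying criteria of [K].

## 2. Proof of (A)

We use a standard description of $\gamma$ (compare [C, I.1.7]). A seminorm $q$ is $\gamma$-continuous if and only if for every $\varepsilon>0$ there are a compact $K$ and a constant $C$ with
$$q\le Cp_K+\varepsilon\|\cdot\|. \tag{3}$$
Indeed, if $q$ is $\gamma$-continuous, there are $K$ and $\delta>0$ such that $q(f)\le\varepsilon$ whenever $\|f\|\le1$ and $p_K(f)\le\delta$. Scaling gives (3) with $C=\varepsilon/\delta$. Conversely, the seminorms with property (3) generate a topology between $\tau$ and the norm topology that agrees with $\tau$ on bounded sets. This topology is therefore coarser than $\gamma$.

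Since $(t,x)\mapsto T_tf(x)$ is continuous, each orbit is $\tau$-continuous. It is locally norm-bounded, hence $\gamma$-continuous. Given a compact $K$ and $b>0$, the set $L=\varphi([0,b]\times K)$ is compact, and $|m|\le c$ on $[0,b]\times K$ for some $c$. Thus
$$p_K(T_tf)\le c\,p_L(f)\qquad(t\le b), \tag{4}$$
which is local $\tau$-equicontinuity.

Choose $M\ge1$ with $\|T_t\|\le M$ for $t\le1$, so that $\|T_t\|\le M^{t+1}$ for all $t$. With $\alpha=1+\log M$, the operators $S_t=e^{-\alpha t}T_t$ satisfy $\|S_t\|\le Me^{-t}$.

Let $q$ be a $\gamma$-continuous seminorm and $\varepsilon>0$. Take $K$ and $C$ from (3), and take $b$ so large that $e^{-b}q\le\varepsilon\|\cdot\|$. Using (3) and (4) for $t\le b$, and the choice of $b$ for $t>b$, we obtain
$$\sup_{t\ge0}q(S_tf)\le Cc\,p_L(f)+M\varepsilon\|f\|.$$
By (3), the left side is a $\gamma$-continuous seminorm. This is quasi-$\gamma$-equicontinuity. Applied to the seminorms defining $\tau$, the same inequality gives quasi-equitightness. ∎

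Local $\gamma$-equicontinuity follows because $T_t=e^{\alpha t}S_t$. Bi-continuity, also asserted in [K], asks for exponential boundedness, $\tau$-continuous orbits, and $\tau$-convergence $T_tf_n\to0$ locally uniformly in $t$ for bounded $\tau$-null sequences $(f_n)$. The first two were just shown, and the third follows from (4).

## 3. Proof of (B)

For $v\in X$ and $h>0$, define pointwise
$$v_h(x)=\frac1h\int_0^hT_sv(x)\,ds.$$
The Riemann sums $\frac1n\sum_{k=1}^nT_{kh/n}v$ converge to $v_h$ uniformly on compact sets. Closed balls are convex and $\tau$-closed in $X$. So, whenever $v_h\in X$,
$$\|v_h-v\|\le\sup_{s\le h}\|T_sv-v\|. \tag{5}$$
Also $v_h\to v$ uniformly on compact sets as $h\downarrow0$.

Suppose $(T_hf-f)/h\to v$ pointwise. Since
$$T_{t+h}f(x)-T_tf(x)=m_t(x)\,(T_hf-f)(\varphi_t(x)),$$
the continuous function $t\mapsto T_tf(x)$ has the continuous right derivative $T_tv(x)$. Integrating gives
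$$\frac{T_hf-f}{h}=v_h. \tag{6}$$
In particular $v_h\in X$. By (5), $v_h$ stays norm-bounded as $h\downarrow0$, so its $\tau$-convergence to $v$ is $\gamma$-convergence. Thus $f\in D(A)$ and $Af=v$.

Conversely, $\gamma$-convergence implies pointwise convergence. Under the differentiability hypotheses, the chain rule shows that the pointwise limit is $Gf'+gf$ for every $f\in X$. This gives (1). ∎

## 4. Proof of (C)

**Step 1: the formula along a trajectory.** Fix $f\in X$ and put $u(t,z)=T_tf(z)$. The orbit is continuous in $\mathcal H(\Omega)$, so $u$ and $\partial_zu$ are jointly continuous. The Riemann integral $F=\int_0^tT_sf\,ds$ exists in $X$ by sequential completeness, and
$$\frac{T_hF-F}h=\frac1h\int_t^{t+h}T_sf\,ds-\frac1h\int_0^hT_sf\,ds\longrightarrow T_tf-f.$$
Hence $T_tf-f=GF'+gF$. Evaluating at $z$ gives
$$u(t,z)-f(z)=\int_0^t(G\,\partial_zu+gu)(s,z)\,ds.$$
So $u$ is $C^1$ and $\partial_tu=G\,\partial_zu+gu$.

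If $x:[0,t]\to\Omega$ solves $x'=G(x)$, the function
$$s\mapsto \exp\Big(\int_0^sg(x(r))\,dr\Big)\,u(t-s,x(s))$$
therefore has derivative zero. Comparing its values at $0$ and $t$, we get
$$T_tf(x(0))=\exp\Big(\int_0^tg(x(r))\,dr\Big)\,f(x(t))\qquad(f\in X). \tag{7}$$

**Step 2: no trajectory escapes.** Suppose that a solution $x:(-\delta,t)\to\Omega$, with $\delta>0$ and $0<t<\infty$, cannot be continued to the right. Then $x'$ never vanishes, since otherwise $x$ would be constant by uniqueness.

Let $\Gamma$ be the arc $x((-\delta,0))$, and put
$$a=T_t1,\qquad \psi=\frac{T_t\mathrm{id}}{a}.$$
Apply (7) to $x(s+\cdot)$ for $-\delta<s<0$. It shows that $a\ne0$ on $\Gamma$, that $\psi(x(s))=x(s+t)$, and that $T_tf=a\cdot(f\circ\psi)$ on $\Gamma$. In particular, $\psi$ is a nonconstant meromorphic function on $\Omega$. Taking $f=k_w$ gives
$$(w-\psi)\,T_tk_w=a\qquad(w\notin\overline\Omega), \tag{8}$$
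first on $\Gamma$ and then, by the identity theorem, on $\Omega$.

At a point where $a\ne0$, (8) says that $\psi\neq w$ for all $w\notin\overline\Omega$. Such points are dense and $\overline\Omega$ is compact, so $\psi(\Omega)\subset\overline\Omega$. By the open mapping theorem, $\psi(\Omega)$ lies in the interior of $\overline\Omega$, which is $\Omega$. Hence
$$x(t+s)=\psi(x(s))\longrightarrow\psi(x(0))\in\Omega\qquad(s\uparrow0).$$
So $x$ can be continued, a contradiction.

**Step 3: conclusion.** All solutions exist for all positive times. Thus (2), with $\varphi_0=\mathrm{id}$, defines $\varphi_t$ and $m_t$, and the co-semiflow identities follow from uniqueness. By (7), $T_tf=m_t\cdot(f\circ\varphi_t)$. In particular $m_t=T_t1$ and $\varphi_t=T_t\mathrm{id}/m_t$ are holomorphic and jointly continuous.

Finally, suppose $f$ and $v=Gf'+gf$ both lie in $X$. The chain rule gives $T_hf-f=\int_0^hT_sv\,ds$ pointwise, and hence in $X$. Dividing by $h$ and letting $h\downarrow0$ shows $f\in D(A)$. This proves (1). ∎

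## 5. The accompanying criteria

### Automatic regularity

A co-semiflow is called $C_0$ if $\varphi_t\to\mathrm{id}$ and $m_t\to1$ pointwise as $t\downarrow0$. For holomorphic co-semiflows, this implies the regularity assumed in (A) and (B). The result and the averaging method go back to Dorroh [D] and Berkson–Porta [BP]. For cocycles and the skew product see [EJK].

**Lemma.** *A holomorphic $C_0$ co-semiflow on an open set $\Omega\subset\mathbb C$ is jointly continuous, and $G$ and $g$ exist and are holomorphic.*

*Proof.* The maps $\Phi_t(z,\lambda)=(\varphi_t(z),m_t(z)\lambda)$ form a holomorphic semiflow on $U=\Omega\times\mathbb C$ with right-continuous orbits.

Suppose $\Phi$ is discontinuous at $(0,x)$. Then there are $t_n\to0$, $x_n\to x$ and $r>0$ with $\overline B(x,r)\subset U$ and $|\Phi_{t_n}x_n-x|>r$. Since $\Phi_{t_n}x\to x$, for large $n$ we can move $x_n$ along the segment towards $x$ until this distance equals $r$. Along a subsequence, $\Phi_{t_n}x_n\to y$ with $|y-x|=r$. Put
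$$\rho_\varepsilon(\xi)=\frac1\varepsilon\int_0^\varepsilon\min(|\Phi_s\xi-x|,r)\,ds.$$
This function is continuous by dominated convergence, and $|\rho_\varepsilon\circ\Phi_t-\rho_\varepsilon|\le2rt/\varepsilon$. Hence $\rho_\varepsilon(y)=\rho_\varepsilon(x)$. Letting $\varepsilon\downarrow0$ gives $r=0$, a contradiction.

Thus $\Phi_h\to\mathrm{id}$ uniformly on compact sets. Given a compact $V\subset U$, choose $\delta>0$ and a compact $L\subset U$ containing $\Phi([0,\delta]\times V)$. For $s\le\delta$,
$$\sup_V|\Phi_{s+h}-\Phi_s|\le\sup_L|\Phi_h-\mathrm{id}|.$$
So $\Phi$ is continuous on $[0,\delta]\times V$. Since $\Phi_{b+s}=\Phi_b\circ\Phi_s$, it is continuous on every $[b,b+\delta]\times V$, and hence jointly continuous.

Now fix $x\in U$. The map $H=\int_0^\varepsilon\Phi_s\,ds$ is holomorphic. By Cauchy's estimates $DH(x)/\varepsilon\to I$ as $\varepsilon\downarrow0$, so for small $\varepsilon$ the map $H$ is biholomorphic near $x$. We have $H(\Phi_h\xi)=\int_h^{h+\varepsilon}\Phi_s\xi\,ds$. Therefore, for $\xi$ near $x$,
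$$\partial_h\Phi_h\xi\big|_{h=0}=DH(\xi)^{-1}(\Phi_\varepsilon\xi-\xi).$$
This is holomorphic in $\xi$, and at $\xi=(z,1)$ it is $(G(z),g(z))$. ∎

### Norm continuity and necessity

The next statement contains [K, Proposition 5.3 and Theorem 7.4].

**Corollary.** *Let $T$ be a weighted composition semigroup on a sequentially complete Saks space $X$.*

*(i) Under the hypotheses of (A), the space $X_0=\{f:\|T_hf-f\|\to0\text{ as }h\downarrow0\}$ is the norm closure of $D(A)$. If $X$ is reflexive, then $X_0=X$. If $X_0=X$, then $T$ is norm-strongly continuous with generator $A$.*

*(ii) Suppose $\Omega\subset\mathbb C$ is open, $1,\mathrm{id}\in X\subset\mathcal H(\Omega)$, and $(m,\varphi)$ is holomorphic. Then $T$ has $\gamma$-continuous orbits if and only if it is locally bounded and $(m,\varphi)$ is $C_0$. In that case (A), (1) and (i) hold, with $G$ and $g$ holomorphic.*

*Proof.* (i) By local boundedness $X_0$ is closed, and by (5) and (6) it contains $D(A)$. Let $f\in X$. The Riemann sums for $f_h$ are bounded and $\tau$-Cauchy, hence $\gamma$-Cauchy, so $f_h\in X$. Pointwise,
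$$\partial_tT_tf_h|_{t=0}=(T_hf-f)/h,$$
so $f_h\in D(A)$ by (B). If $f\in X_0$, then $f_h\to f$ in norm by (5).

If $X$ is reflexive, the bounded pointwise convergence $f_h\to f$ is weak convergence, by weak compactness of balls (compare [GY, Section 3]). So $D(A)$ is weakly dense, hence norm dense. If $X_0=X$, local boundedness and the semigroup law make the orbits norm continuous. By (5) and (6), the limit defining $Af$ is then a norm limit.

(ii) Sufficiency and the last sentence follow from the Lemma and the Theorem. Conversely, suppose the orbits are $\gamma$-continuous. Then $m_t=T_t1\to1$ and $m_t\varphi_t=T_t\mathrm{id}\to\mathrm{id}$, so $(m,\varphi)$ is $C_0$.

A norm-Cauchy sequence has a $\gamma$-limit, which is a norm limit because balls are $\tau$-closed. So $X$ is a Banach space. Each $T_t$ is $\tau$-continuous, hence bounded by the closed graph theorem.

Moreover, $\gamma$-bounded sets are norm-bounded. Indeed, if $\|f_n\|>n^2$, choose $\tau$-continuous seminorms $q_n\le\|\cdot\|$ with $q_n(f_n)>n^2$. Then $\sup_nq_n/n$ satisfies (3) and is unbounded on $\{f_n\}$. Thus each set $\{T_tf:t\le b\}$ is norm-bounded, and the uniform boundedness principle gives local boundedness. ∎

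### General families

Proposition 4.5 of [K] concerns norm-bounded families of weighted composition operators indexed by a metric space $I$. Joint continuity of the symbols gives $\gamma$-continuous orbits exactly as in Section 2. Each $T_t$ is $\gamma$-continuous because $q\circ T_t$ inherits (3) from $q$.

The converse there has the following hypotheses:

- $I$ is locally compact, $1\in X$, and $m$ has no zeros;
- $\Omega$ is completely regular, and a real function on $\Omega$ is continuous if it is continuous on compact sets;
- for compact $K$, continuity on $I\times K$ of all $f\circ\varphi$, $f\in X$, implies that of $\varphi$.

Strong continuity makes $m\cdot(f\circ\varphi)$ continuous on each $I\times K$. Taking $f=1$ and dividing shows the same for $m$ and $\varphi$. Let $F=m$ or $F=\chi\circ\varphi$ with $\chi\in C(\Omega)$. For compact $J\subset I$ and $x_0\in\Omega$, the function
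$$x\mapsto\max_{t\in J}|F(t,x)-F(t,x_0)|$$
is continuous on compact sets, hence continuous. So $F$ is continuous on $J\times\Omega$, and therefore on $I\times\Omega$. By complete regularity, $m$ and $\varphi$ are jointly continuous.

### A limitation

The Cauchy kernels cannot be omitted from (C). Take $X=\operatorname{span}\{1,z\}$ and $Af=z^2f'-zf$. Then $A1=-z$ and $Az=0$, so $A$ generates $T_t=I+tA$. But the flow $z/(1-tz)$ of $G(z)=z^2$ is global neither on $\mathbb D$ nor on $\mathbb C$.

This example also explains why we do not reprove the variant of the converse in [K, Theorem 6.5] and [B, Theorem 2.11]. That variant replaces the embedding hypothesis by an evaluation condition: along no sequence tending to $\partial\Omega\cup\{\infty\}$ do all $f\in X$ have finite limits. Our example satisfies this condition on $\Omega=\mathbb C$, so the variant is false as stated. The argument in [B] divides by the weight at the escape time, and here the weight $1-tz$ vanishes at that time. The unweighted theorem of [AC] is unaffected.

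## References

[AC] W. Arendt, I. Chalendar, *Generators of semigroups on Banach spaces inducing holomorphic semiflows*, Israel J. Math. 229 (2019); arXiv:1803.06552.

[B] E. Bernard, *Weighted composition semigroups on Banach spaces of holomorphic functions*, arXiv:2201.11042.

[BP] E. Berkson, H. Porta, *Semigroups of analytic functions and composition operators*, Michigan Math. J. 25 (1978), 101–115.

[C] J. B. Cooper, *Saks Spaces and Applications to Functional Analysis*, North-Holland, 1978.

[D] J. R. Dorroh, *Semi-groups of maps in a locally compact space*, Canad. J. Math. 19 (1967).

[DN] J. R. Dorroh, J. W. Neuberger, *A theory of strongly continuous semigroups in terms of Lie generators*, J. Funct. Anal. 136 (1996).

[EJK] M. Elin, F. Jacobzon, G. Katriel, *Continuous and holomorphic semicocycles in Banach spaces*, arXiv:1807.09965.

[FK] B. Farkas, H. Kreidler, *Towards a Koopman theory for dynamical systems on completely regular spaces*, arXiv:2009.12074.

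[GSY] E. A. Gallardo-Gutiérrez, A. G. Siskakis, D. Yakubovich, *Generators of $C_0$-semigroups of weighted composition operators*, Israel J. Math. 255 (2023); arXiv:2110.05247.

[GY] E. A. Gallardo-Gutiérrez, D. Yakubovich, *On generators of $C_0$-semigroups of composition operators*, Israel J. Math. 229 (2019); arXiv:1708.02259.

[K] K. Kruse, *Weighted composition semigroups on spaces of continuous functions and their subspaces*, arXiv:2207.05384.

[Kr] R. Kraaij, *Strongly continuous and locally equi-continuous semigroups on locally convex spaces*, Semigroup Forum 92 (2016).

[KS] K. Kruse, F. L. Schwenninger, *On equicontinuity and tightness of bi-continuous semigroups*, arXiv:2110.01244.

[W] A. Wiweger, *Linear spaces with mixed topology*, Studia Math. 20 (1961).
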